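\documentclass[11pt,fleqn]{article}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cover}{\mathcal{U}}
\newcommand{\Green}{\mathsf{Green}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\hocolim}{hocolim}

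\title{Green complexes on a fixed cover\\
{\Large\em Simplicial connections and horizontal morphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosgood showed that Green complexes with simplicial connections present the bounded coherent derived category of a complex manifold. His equivalence uses a colimit over all covers, takes its mapping spaces from an ambient derived category, and lets morphisms ignore the connections. We remove all three qualifications. For a single Stein cover, the Dwyer--Kan localisation of the category of Green complexes with connections and connection-preserving chain maps embeds fully faithfully in the coherent derived category. The embedding is an equivalence exactly when the connected components of the open sets are relatively compact. The connections may be taken to be generated in degree zero, or to be admissible in a strict sense, and we prove that one cannot in general have both. The theorem extends to singular spaces, to bounded-above complexes, and to simplicial Stein spaces.
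\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

A coherent sheaf on a compact complex manifold $X$ need not have a resolution by holomorphic vector bundles \cite{Voi02}. Green \cite{Gre80} found a substitute, of which there are accounts in \cite{TT86,KLW24}. Starting from the twisting cochains of Toledo and Tong \cite{TT78}, he resolved the sheaf by vector bundles on the Čech nerve $X^\cover_\bullet$ of a cover $\cover$, in such a way that passing from a face to a simplex only adds an elementary complex. Linear interpolation between local connections then produces Chern forms.

Hosgood \cite{Hos20a} isolated the notions of a Green complex, of a simplicial connection generated in degree zero, and of an admissible simplicial connection. The last of these is the input for the Chern--Weil theory of \cite{Hos20b}. His main theorem \cite[\S4.6]{Hos20a} is an equivalence of $(\infty,1)$-categories
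\begin{equation}\label{eq:hosgood}
  \hocolim_\cover \mathrm{L}\,\underline{\Green}_{\nabla,0}(X^\cover_\bullet)\simeq\DD^b_\coh(X)
\end{equation}
for a complex manifold $X$. Three features limit what it says about Green complexes.
\begin{itemize}
\item The cover has to be refined as the object varies.
\item The symbol $\mathrm{L}$ denotes a full subcategory of the derived category of \emph{all} sheaves on the nerve. As \cite[\S3.1]{Hos20a} points out, a category of this kind can differ from the localisation of the subcategory itself.
\item Morphisms have no relation to the connections, so forgetting the connections is fully faithful by definition.
\end{itemize}

\bigskip

The closest later work is that of Hosgood and Zeinalian \cite{HZ23}, who organise Green complexes into a simplicial presheaf and compare it with twisting cochains on connected components. For twisting cochains themselves, descriptions of perfect complexes on a fixed cover are due to Wei \cite{Wei16} and to Block, Holstein, and Wei \cite{BHW17}. Meazzini \cite{Mea18} gives an enhancement for schemes by cofibrant diagrams on the nerve of an affine cover; our cellular resolutions are a finite-rank version of that idea. These three descriptions involve neither Green complexes nor connections. Connections do appear in \cite{GMTZ22}, but there too the morphisms need not respect them.

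\subsection{Purpose and overview}

Write $W$ for the quasi-isomorphisms, and $\GG[W^{-1}]$ for the Dwyer--Kan localisation of a category $\GG$. We prove the following.
\begin{enumerate}
\item Let $\cover$ be any Stein cover of a complex manifold $X$. Let $\GG$ be the category of bounded Green complexes on $X^\cover_\bullet$ with simplicial connections generated in degree zero, and of chain maps that \emph{preserve the connections}. Then
\[
  \GG[W^{-1}]\longrightarrow\DD^b_\coh(X)
\]
is fully faithful, and we determine its image. It is an equivalence if and only if every connected component of every member of $\cover$ is relatively compact (Corollary~\ref{cor:cover}). In particular, it is an equivalence for every Stein cover of a compact manifold.
\item The same holds without connections, with Hosgood's morphisms, and with \emph{strictly admissible} connections, for which passing from a face to a simplex only adds a flat elementary summand. All four versions hold on arbitrary simplicial Stein spaces, and for bounded-above complexes (Theorem~\ref{thm:main}). This covers singular spaces and equivariant sheaves.
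\item The two kinds of connection cannot be merged. There is a threefold with a cover by three convex sets, and a complex on it, no Green representative of which has a connection of both kinds (Theorem~\ref{thm:nogo}).
\end{enumerate}
It is asserted in \cite[\S4.5]{Hos20a} that connections generated in degree zero are admissible. Example~\ref{ex:not-admissible} shows that this needs correcting, and so we construct admissible connections by another method. We do not decide whether the two properties can be combined after refining the cover, or with the weaker pointwise notion of admissibility.

\medskip

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:coherent} resolves a complex by bundles on the nerve and equips the resolution with a \emph{framing}, that is, a compatible trivialisation of all its elementary quotients, which may vary along the simplices. In Section~\ref{sec:connections} we show that connections extend across any inclusion with framed quotient. Applied to mapping cylinders, this turns each morphism of the derived category into a zig-zag of connection-preserving maps, and the equivalences follow.

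\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

Complex spaces are Hausdorff and paracompact, and may be singular or non-reduced. A \define{bundle} is a locally free sheaf of finite rank; the rank may depend on the connected component. A \define{free} bundle is one given on each component as $\OO\otimes_\CC V$, with $V$ a finite-dimensional vector space. It carries a trivial connection.

Complexes are cochain complexes, with the degree written as a superscript. The symbol $*\in\{b,-\}$ stands for ``bounded'' or ``bounded above'', always with global bounds. A \define{contraction} is a map $\eta$ of degree $-1$ with $d\eta+\eta d=1$. The cone of $f\colon E\to E'$ is $C(f)=E'\oplus E[1]$, with $d(y,x)=(dy+fx,-dx)$. We write $D_j(N)$ for the complex $N\xrightarrow{\mathrm{id}}N$ in degrees $j-1$ and $j$. A chain map $D_j(N)\to C$ is the same as a map $N\to C^{j-1}$.

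We use two standard facts about a connected finite-dimensional Stein space $S$.
\begin{enumerate}[(S1)]
\item By Theorem~B and finiteness of cohomological dimension, $\mathbb{H}^j(S,\FF)=\Gamma(S,\mathcal{H}^j\FF)$ for every complex $\FF$ with coherent cohomology, and $\Gamma(S,E)\simeq R\Gamma(S,E)$ for every complex $E$ of coherent sheaves.
\item A coherent sheaf whose stalks have a bounded number of generators is generated by finitely many global sections \cite{Kri69}.
\end{enumerate}
Thus bundles on $S$ are summands of free ones, admit holomorphic connections, and correspond to finitely generated projective $\OO(S)$-modules.

\subsection{Sheaves on simplicial spaces}

Throughout, $Y_\bullet$ is a \define{simplicial Stein space}: a simplicial complex space such that each connected component of each $Y_q$ is Stein and finite-dimensional. The main example is the Čech nerve of a Stein cover, which need not be locally finite.

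For $\varphi\colon[p]\to[q]$, let $\varphi^*$ denote pullback along $Y_q\to Y_p$. A \define{module} $E$ on $Y_\bullet$ consists of $\OO_{Y_q}$-modules $E_q$ and functorial maps $\varphi^*E_p\to E_q$, for all $\varphi$. It is a bundle if each $E_q$ is. Modules form a Grothendieck abelian category, whose derived $(\infty,1)$-category we denote by $\DD(Y_\bullet)$. A complex $\FF$ is \define{cartesian} if all the maps $\mathbb{L}\varphi^*\FF_p\to\FF_q$ are quasi-isomorphisms. By two-out-of-three, it is enough to check this when $p=0$.

If $\varnothing\neq I\subseteq[q]$ is the image of the injection $\psi\colon[p]\to[q]$, we write $E_I=\psi^*E_p$, and $\Delta^I\subseteq\Delta^q$ for the corresponding face. We use the subscript $I$ in the same way for maps and connections.

\begin{definition}
Evaluation at $[k]$ has a left adjoint $F_k$, given by
\[
  F_k(P)_q=\bigoplus_{\varphi\colon[k]\to[q]}\varphi^*P .
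\]
A \define{cell bundle} is a finite direct sum of modules $F_k(P)$ with $P$ free.
\end{definition}

If $K$ is a cell bundle, then $K_q=K_I\oplus K_I^\perp$, where $K_I^\perp$ is the sum of the terms with $\operatorname{im}\varphi\not\subseteq I$. For $J\subseteq I$ we have
\begin{equation}\label{eq:perp}
  K_J^\perp=(K_I\cap K_J^\perp)\oplus K_I^\perp .
\end{equation}

\begin{lemma}\label{lem:hom}
Let $Q$ be a bounded-above complex of cell bundles, and $E$ a complex of bundles on $Y_\bullet$. Then morphisms $Q\to E$ in the derived category are homotopy classes of chain maps.
\end{lemma}

\begin{proof}
We show that $\Hom^\bullet(Q,E)\to R\Hom(Q,E)$ is a quasi-isomorphism. Evaluation is exact, and $\mathbb{L}F_k$ is computed by flat resolutions. So for $Q=F_k(P)$ the derived adjunction identifies this map with $\Hom^\bullet(P,E_k)\to R\Hom(P,E_k)$, and (S1) applies. The case of bounded $Q$ follows by taking cones. In general $Q$ is the union of its bounded subcomplexes $Q^{\geq -m}$, and both sides are the homotopy limits of their values on these.
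\end{proof}

\subsection{Dependence on the simplex}

Let $A^\bullet(\Delta^I)$ be the algebra of polynomial forms in the barycentric coordinates $t_i$, with differential $d_t$. To work \define{over $\Delta^I$} means to tensor global sections with $A^\bullet(\Delta^I)$, separately on each component of $Y_q$ and in each degree. Thus maps over $\Delta^I$ are polynomial in $t$, and so are the projections defining a direct sum decomposition. A connection on $E_q$ over $\Delta^I$ has the form $\nabla+d_t+\theta$. Here $\nabla$ is a holomorphic connection, and $\theta$ is an endomorphism-valued $1$-form on $Y_q\times\Delta^I$ that is polynomial in $t$. We need the following property of polynomial forms \cite[Lemma~10.7]{FHT01}.
\begin{enumerate}
\item[(E)] Polynomial forms with coefficients in a vector space, given compatibly on the proper faces of $\Delta^q$, extend to $\Delta^q$.
\end{enumerate}

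A \define{family} $f\colon M\rightsquigarrow N$ between bundles on $Y_\bullet$ consists of maps $f_q\colon M_q\to N_q$ over $\Delta^q$ such that, over each face $\Delta^I$, the maps $f_I$ and $f_q$ commute with $M_I\to M_q$ and $N_I\to N_q$.

\subsection{Green complexes}

\begin{definition}\label{def:green}
An \define{elementary complement} of a subcomplex $A\subseteq B$ is a subcomplex $L$ with $B=A\oplus L$, together with a contraction $\eta$ of $L$.

A bounded-above complex $E$ of bundles on $Y_\bullet$ is \define{Green} if the maps $E_I\to E_q$ are injective and admit \define{natural} elementary complements $L_{q,I}$. Naturality means that, for each injection $\psi\colon[q]\to[q']$, the structure map sends $\psi^*L_{q,I}$ into $L_{q',\psi(I)}$ and commutes with $\eta$.
\end{definition}

A contraction identifies $L$ with $\bigoplus_jD_j(Z^jL)$, where $Z^j$ denotes cycles. So this is the definition in \cite[\S2.4]{Hos20a}, with the isomorphisms there understood to respect the elementary structure, except that we do not prescribe which bundles occur as $Z^jL$ (see Remark~\ref{rem:recover}). Green complexes are cartesian.

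\begin{lemma}\label{lem:cone}
Shifts, finite sums, and cones of chain maps of Green complexes are Green.
\end{lemma}

\begin{proof}
Only cones need an argument. Let $f\colon E\to E'$, and let $L$ and $L'$ be elementary complements of $E_I$ and $E'_I$. The map
\[
  \iota\colon L[1]\to C(f)_q,\qquad \iota(x)=(-f\eta x,\,x)
\]
is a chain map, since $fx-df\eta x=f\eta dx$. We obtain
\begin{equation}\label{eq:cone}
  C(f)_q=C(f)_I\oplus L'\oplus\iota(L[1]),
\end{equation}
and the last two summands have the contraction $\eta'\oplus(-\eta)$. These data are natural if $L$ and $L'$ are.
\end{proof}

\section{Coherent sheaves}\label{sec:coherent}

\subsection{Derived categories}

For a bounded-above complex $\FF$ with coherent cohomology on a complex space, put
\[
  \beta_j(\FF,y)=\dim H^j(\FF_y\otimes^{\mathbb{L}}_{\OO_y}\CC).
\]
These \define{Betti numbers} are the ranks of the minimal free resolution of $\FF_y$, and each of them is locally bounded in $y$. We say that $\FF$ has \define{amplitude in $[a,b]$} if $\beta_j=0$ for $j\notin[a,b]$. On a manifold of dimension $n$, the syzygy theorem shows that the objects of finite amplitude are exactly those of $\DD^b_\coh$.

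\begin{definition}
Let $\DD^-_\ft(Y_\bullet)\subseteq\DD(Y_\bullet)$ be the full subcategory of cartesian complexes $\FF$ such that $\FF_0\in\DD^-_\coh(Y_0)$ and each $\beta_j(\FF_0,-)$ is bounded on each connected component of $Y_0$. Let $\DD^b_\ft(Y_\bullet)$ consist of those for which $\FF_0$ also has finite amplitude.
\end{definition}

A $*$-bounded Green complex lies in $\DD^*_\ft(Y_\bullet)$, since the ranks of its terms bound its Betti numbers.

If $\cover$ is a Stein cover of a finite-dimensional complex space $X$, then pullback identifies $\DD_\coh(X)$ with the full subcategory of $\DD(X^\cover_\bullet)$ of cartesian complexes with coherent cohomology. This is cohomological descent. For unbounded complexes see \cite[\S2.2]{LO08}; the local vanishing hypothesis needed there is supplied by Theorem~B.

\subsection{Cellular resolutions}

\begin{lemma}\label{lem:cellular}
Let $\FF\in\DD^-_\ft(Y_\bullet)$, with $\FF_0$ having no cohomology above degree $b$. Then $\FF$ is isomorphic in $\DD(Y_\bullet)$ to a complex $Q$ of cell bundles in degrees at most $b$.
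\end{lemma}

\begin{proof}
We first resolve $\FF_0$ on a component $S$ of $Y_0$, representing it by a K-injective complex. Suppose that a bounded complex of free bundles in degrees greater than $m$ maps to it, and that the cone has no cohomology above degree $m$. The cone has bounded Betti numbers, and its $\beta_m$ is the local number of generators of its $\mathcal{H}^m$. By (S2), finitely many sections generate $\mathcal{H}^m$. By (S1), they lift to global cycles of the cone, and these define the term in degree $m$. Descending induction from $m=b$ gives a complex $P_0\simeq\FF_0$ of free bundles in degrees at most $b$. Let $P_k$ be its pullback to $Y_k$ along the first vertex. As $\FF$ is cartesian, $P_k\simeq\FF_k$.

Let $\Lambda_k$ be the cosimplicial abelian group $[q]\mapsto\mathbb{Z}[\Hom([k],[q])]$, placed in degree $-k$. At level $q$, the complex $\Lambda$ of unnormalised simplicial chains of $\Delta^q$ is a free resolution of $\mathbb{Z}$. Hence the augmentation
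\[
  T^{(k)}:=\FF\otimes_{\mathbb{Z}}\Lambda_{\leq k}\longrightarrow\FF
\]
has a cone with no cohomology above degree $b-k-1$.

Consider the morphism $F_k(P_k)[k]\to\FF\otimes\Lambda_k=T^{(k)}/T^{(k-1)}$ adjoint to the inclusion of the summand indexed by $\mathrm{id}_{[k]}$. At level $q$ it is, up to shift, the sum of the quasi-isomorphisms $\varphi^*P_k\to\FF_q$. So it is an isomorphism in $\DD(Y_\bullet)$.

Start from $Q^{(-1)}=0$, and suppose that $Q^{(k-1)}\simeq T^{(k-1)}$ has been constructed. By Lemma~\ref{lem:hom}, the connecting morphism is represented by a chain map $F_k(P_k)[k-1]\to Q^{(k-1)}$. Its cone $Q^{(k)}$ is isomorphic to $T^{(k)}$, compatibly with the previous isomorphism. The union $Q$ of the $Q^{(k)}$ has terms
\[
  Q^j=\bigoplus_{0\leq k\leq b-j}F_k(P_k^{j+k}),
\]
which are cell bundles. It is the homotopy colimit of the $Q^{(k)}$, so the compatible morphisms $Q^{(k)}\to\FF$ come from a morphism $Q\to\FF$. In each degree this is an isomorphism on cohomology, as one sees by taking $k$ large.
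\end{proof}

\subsection{Framings}

\begin{definition}
Let $R$ be a bounded-above complex of bundles on $Y_\bullet$ such that each $R_I\to R_q$ is injective with locally free cokernel. A \define{framing} of $R$ is a family of chain maps
\[
  s\colon K=\bigoplus_jD_j(\kappa^j)\rightsquigarrow R,
\]
where the $\kappa^j$ are cell bundles, zero for large $j$, such that the induced map $K_I^\perp\to R_q/R_I$ is an isomorphism over $\Delta^I$, for all $q$ and $I$.
\end{definition}

A shift of a framed complex is framed. The next proof uses the operator $d+h$ familiar from the definition of Whitehead torsion \cite{Coh73}.

\begin{theorem}\label{thm:framing}
Let $\FF$ and $b$ be as in Lemma~\ref{lem:cellular}.
\begin{enumerate}[(i)]
\item $\FF$ is isomorphic to a framed complex $R$ of cell bundles in degrees at most $b$.
\item If $\FF_0$ has amplitude in $[n,b]$, then $\tau_{\geq n}R$ is a framed complex of bundles, and $R\to\tau_{\geq n}R$ is a quasi-isomorphism.
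\end{enumerate}
Here $\tau_{\geq n}$ replaces the term of degree $n$ by the cokernel of $d$, and the lower terms by zero.
\end{theorem}

\begin{proof}
Let $Q$ be given by Lemma~\ref{lem:cellular}.

\emph{Step 1: homotopies at the vertices.} Call a \emph{pointed system} a collection of coherent sheaves $M_{q,i}$ on $Y_q$, for $i\in[q]$, with functorial maps $\psi^*M_{q,i}\to M_{q',\psi(i)}$ for injective $\psi$. The quotients $Q_q/Q_{\{i\}}$ form a complex of pointed systems, which is acyclic because $Q$ is cartesian.

Its terms are projective. Indeed, a summand $F_k(P)$ contributes the sum of the $\varphi^*P$ with $\operatorname{im}\varphi\neq\{i\}$. Each such pair $(i,\varphi)$ comes, along a unique injection, from a pair $(i',\varphi'\colon[k]\to[q'])$ with $q'>0$ and $\{i'\}\cup\operatorname{im}\varphi'=[q']$. The maps from this contribution to $M$ are therefore
\[
  \prod_{(i',\varphi')}\Hom(\varphi'^*P,M_{q',i'}),
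\]
which is exact in $M$ by Theorem~B.

A bounded-above acyclic complex of projectives has a contraction. Identify $Q_q/Q_{\{i\}}$ with $Q_{\{i\}}^\perp$ as graded bundles, and extend the contraction by zero on $Q_{\{i\}}$. We get maps $h_{q,i}$ of degree $-1$ on $Q_q$, natural in $(q,i)$, such that $1-dh_{q,i}-h_{q,i}d$ takes values in $Q_{\{i\}}$. Put
\[
  h_q=\sum_{i=0}^qt_ih_{q,i}.
\]
By naturality, this is a family. Over $\Delta^I$ only the indices $i\in I$ contribute, so $h_q$ induces a contraction of $Q_q/Q_I$.

\emph{Step 2: the framing.} Set
\[
  \kappa^j=Q^j\oplus Q^{j+2}\oplus\cdots,\qquad
  K=\bigoplus_jD_j(\kappa^j),\qquad
  R=Q\oplus\bigoplus_jD_j(\kappa^{j+1}).
\]
Then $R\simeq Q$ is a complex of cell bundles in degrees at most $b$. Its term $R^{j-1}$ contains $\kappa^{j-1}=Q^{j-1}\oplus\kappa^{j+1}$, the second summand being the source of $D_j(\kappa^{j+1})$. Let $s\colon K\rightsquigarrow R$ be the family of chain maps determined on $D_j(\kappa^j)$ by
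\[
  d+h\colon\kappa^j\rightsquigarrow\kappa^{j-1}\subseteq R^{j-1},
\]
where $d$ is the differential of $Q$.

Fix $q$ and $I$, work over $\Delta^I$, and put $\bar Q=Q_q/Q_I$. Both $K_q/K_I$ and $R_q/R_I$ are contractible, so it is enough to show that $s$ is bijective on their cycles. In degree $j$ the map on cycles is
\begin{align*}
  \bar Q^j\oplus\bar Q^{j+2}\oplus\cdots&\longrightarrow Z^j\bar Q\oplus\bar Q^{j+1}\oplus\bar Q^{j+3}\oplus\cdots\\
  (x_0,x_1,\ldots)&\longmapsto(dhx_0,\ dx_0+hx_1,\ dx_1+hx_2,\ \ldots).
\end{align*}
The finite complex $0\to Z^j\bar Q\to\bar Q^j\to\bar Q^{j+1}\to\cdots$ has a contraction $h'$, equal to $dh$ on $\bar Q^j$ and to $h$ on the higher terms. Our map is the restriction of $d+h'$ to the terms of one parity. Since $(d+h')^2=1+h'^2$ is unipotent, it is invertible, with inverse polynomial in $t$. This proves (i).

\emph{Step 3: truncation.} If $\FF_0$ has amplitude in $[n,b]$, then so does every $R_q$. At each point, $R_q$ is the sum of its minimal free resolution and a contractible complex. So $\tau_{\geq n}R$ has locally free terms and is quasi-isomorphic to $R$. For a fixed $t\in\Delta^I$ we have $R_q=R_I\oplus s(K_I^\perp)$ as complexes, so $(\tau_{\geq n}R)_I\to(\tau_{\geq n}R)_q$ is split injective. Finally, $\tau_{\geq n}$ commutes with pullbacks and cokernels, and $\tau_{\geq n}K=\bigoplus_{j>n}D_j(\kappa^j)$. Hence $\tau_{\geq n}s$ is a framing.
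\end{proof}

\section{Simplicial connections}\label{sec:connections}

\subsection{Two classes of connections}

A map is \define{horizontal} if it commutes with the given connections; such maps are called \emph{true} in \cite{Hos20a}. A connection on a complex means a connection on each term. The differential is not required to be horizontal.

\begin{definition}
A \define{simplicial connection} on a complex $E$ of bundles on $Y_\bullet$ consists of connections $\nabla_q$ on $E_q$ over $\Delta^q$ such that each $E_I\to E_q$ is horizontal over $\Delta^I$. An elementary complement $(L,\eta)$ is \define{parallel} for a connection if the connection preserves $L$, and both $d|_L$ and $\eta$ are horizontal.

A simplicial connection on a Green complex is
\begin{enumerate}[(i)]
\item \define{generated in degree zero} if $\nabla_q=d_t+\sum_it_i\nabla_{q,i}$ for holomorphic connections $\nabla_{q,i}$ on $E_q$, and there are natural elementary complements $L_{q,i}$ of the $E_{\{i\}}$ that are parallel for the $\nabla_{q,i}$;
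\item \define{strictly admissible} if, over each $\Delta^I$, the subcomplex $E_I\subseteq E_q$ has a parallel elementary complement on which $\nabla_q$ is flat.
\end{enumerate}
\end{definition}

In (i), $\nabla_{q,i}$ is the connection from the $i$-th vertex, extended by placing the same connection on both terms of each elementary summand, as in \cite[\S4.5]{Hos20a}. A connection is called \emph{admissible} in \cite[\S\S4.3--4.4]{Hos20a} if, after evaluating the curvature on any bivector at a point, the face inclusions become isomorphisms modulo the kernel of the curvature. In (ii), the curvature of $E_q$ over $\Delta^I$ is the direct sum of the curvature of $E_I$ and zero. So strictly admissible connections are admissible.

Cell bundles are always given their trivial connection. It is simplicial and flat, and it preserves the summands $K_I^\perp$.

\subsection{Extending connections}

\begin{theorem}\label{thm:extension}
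Let $0\to E\to C\to R\to0$ be an exact sequence of complexes of bundles on $Y_\bullet$, split as a sequence of graded bundles on $Y_\bullet$. Suppose that $E$ is Green and $R$ is framed. Then $C$ is Green. Any connection on $E$ that is generated in degree zero, respectively strictly admissible, extends to a connection on $C$ of the same kind for which $E\to C$ is horizontal.
\end{theorem}

\begin{proof}
Write $C=E\oplus R$ as graded bundles. The framing $s\colon K\rightsquigarrow R$ is determined by families $\kappa^j\rightsquigarrow R^{j-1}$. Regarding these as families into $C^{j-1}$, we lift $s$ to a family of chain maps $\tilde s\colon K\rightsquigarrow C$. Over $\Delta^I$, it is injective on $K_I^\perp$, and
\begin{equation}\label{eq:split}
  C_q=(E_q+C_I)\oplus\tilde s(K_I^\perp),\qquad E_q\cap C_I=E_I .
\end{equation}
So if $L$ is an elementary complement of $E_I$ in $E_q$, then
\begin{equation}\label{eq:complement}
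  L\oplus\tilde s(K_I^\perp)
\end{equation}
is an elementary complement of $C_I$ in $C_q$, using the standard contraction of $K$. Taking $L=L_{q,I}$ and evaluating at the barycentre of $\Delta^I$ gives natural complements. Thus $C$ is Green.

Now let $\nabla^E$ be a simplicial connection on $E$. Suppose that $C_I$ has a connection over $\Delta^I$ extending that of $E_I$. By \eqref{eq:split}, there is a unique connection $\nabla^{(I)}$ on $C_q$ over $\Delta^I$ for which the three maps
\begin{equation}\label{eq:three}
  E_q\to C_q,\qquad C_I\to C_q,\qquad \tilde s\colon K_I^\perp\to C_q
\end{equation}
are horizontal. To construct it, prescribe it on each summand of the graded bundle $C_q=E_q\oplus R_I\oplus\tilde s(K_I^\perp)$. The first two requirements agree on $E_I$.

\emph{Connections generated in degree zero.} Extend $\nabla^E_0$ to a holomorphic connection on $C_0$, by choosing one on $R_0$. Put $\nabla_{q,i}=\nabla^{(\{i\})}$. For an injection $\psi\colon[q]\to[q']$, the map $\psi^*C_q\to C_{q'}$ is horizontal for $\nabla_{q,i}$ and $\nabla_{q',\psi(i)}$, because it is so on the three images in \eqref{eq:three}. Hence $d_t+\sum_it_i\nabla_{q,i}$ is a simplicial connection extending $\nabla^E$. If $L=L_{q,i}$ is natural and parallel, then so is \eqref{eq:complement}.

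\emph{Strictly admissible connections.} By induction on $q$, we construct $\nabla_q$ extending $\nabla^E_q$ and restricting to $\nabla^{(I)}$ over every proper face $\Delta^I$. The induction hypothesis gives the connections on the $C_I$ for $I\subsetneq[q]$, and hence the $\nabla^{(I)}$.

We claim that $\nabla^{(I)}$ restricts to $\nabla^{(J)}$ over $\Delta^J$ when $J\subsetneq I$. By uniqueness, it suffices to check that the three maps \eqref{eq:three} for $J$ are horizontal for $\nabla^{(I)}$. This is clear for $E_q$. The map from $C_J$ factors through $C_I$, so the induction hypothesis applies. For the third map, use the decomposition \eqref{eq:perp}. On $K_I^\perp$ it is horizontal by the definition of $\nabla^{(I)}$. On $K_I\cap K_J^\perp$ it factors through $\tilde s_I\colon K_I\to C_I$, and the induction hypothesis applies again.

Choose a holomorphic connection $\nabla^R$ on $R_q$, and put $\nabla'=\nabla^E_q\oplus(\nabla^R+d_t)$. The differences $\nabla^{(I)}-\nabla'$ are compatible polynomial $1$-forms on the proper faces. They vanish on $E_q$, so they have values in $\Hom(R_q,C_q)$. By (E), they extend to a form $\theta$ with the same values, and we set $\nabla_q=\nabla'+\theta$. This completes the induction.

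The resulting connection is simplicial. If $L$ is a flat parallel complement of $E_I$, then \eqref{eq:complement} is a flat parallel complement of $C_I$, because $\tilde s$ identifies its second summand horizontally with $K_I^\perp$.
\end{proof}

Taking $E=0$, and using Theorem~\ref{thm:framing}, gives resolutions of the least possible length.

\begin{corollary}\label{cor:existence}
Every object $\FF$ of $\DD^*_\ft(Y_\bullet)$ is represented by a $*$-bounded Green complex that has a connection generated in degree zero and also a strictly admissible connection. If $\FF_0$ has amplitude in $[a,b]$, this complex can be taken in degrees $[a,b]$.
\end{corollary}

\subsection{Homotopical categories}

\begin{definition}\label{def:categories}
We consider four categories of $*$-bounded Green complexes on $Y_\bullet$.
\begin{itemize}
\item $\Green^*$: no connections, and all chain maps.
\item $\Green^*_{\nabla,0}$: connections generated in degree zero, and all chain maps, as in \cite[\S4.6]{Hos20a}.
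\item $\Green^{*,\mathrm{hor}}_{\nabla,0}$: connections generated in degree zero, and horizontal chain maps.
\item $\Green^{*,\mathrm{hor}}_{\nabla,\mathrm{adm}}$: strictly admissible connections, and horizontal chain maps.
\end{itemize}
Let $\GG$ be any of these, and $W$ its quasi-isomorphisms. Forgetting the connections induces a functor $\Phi\colon\GG[W^{-1}]\to\DD(Y_\bullet)$.
\end{definition}

\begin{lemma}\label{lem:stable}
The $(\infty,1)$-category $\GG[W^{-1}]$ is stable, and $\Phi$ is exact and conservative.
\end{lemma}

\begin{proof}
The category $\GG$ has shifts and finite sums. We check that it contains the cones of its morphisms. For $\Green^*$ this is Lemma~\ref{lem:cone}. In the horizontal cases, give $C(f)$ the direct sum connection. If $L$ and $L'$ are parallel, then the map $\iota$ in Lemma~\ref{lem:cone} is horizontal, since $f$ and $\eta$ are. So the complement in \eqref{eq:cone} is parallel, and it is flat, or natural, whenever $L$ and $L'$ are.

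The category $\Green^*_{\nabla,0}$ is equivalent to the full subcategory of $\Green^*$ of complexes that admit a connection generated in degree zero, and we treat it as such. Here we choose any holomorphic connection on $C(f)_0$. We define $\nabla_{q,i}$ from \eqref{eq:cone} with $I=\{i\}$, by transporting the connections of $L'$ and $L[1]$ to the complement.

Call a morphism a \emph{cofibration} if it is isomorphic to an inclusion $A\to C(w)$, where $w\colon B\to A$ is a morphism of $\GG$. Every $0\to A$ is a cofibration. If $v=(v_1,v_2)\colon B'\to C(w)=A\oplus B[1]$ is a morphism of $\GG$, then $A\to C(v)$ has quotient $C(v_2)$ and attaching map with components $w$ and $v_1$. So cofibrations are closed under composition. The pushout of $A\to C(w)$ along $g\colon A\to A'$ is $A'\to C(gw)$, which has the same cokernel. So cofibrations and trivial cofibrations are stable under pushout. Finally, each $f\colon A\to B$ factors as a cofibration followed by a quasi-isomorphism through
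\begin{equation}\label{eq:cyl}
  \Cyl(f)=C\big((1,-f)\colon A\to A\oplus B\big).
\end{equation}
The first map has quotient $C(-f)$ and attaching map the projection; the second is $(a,b,a')\mapsto fa+b$.

Thus $\GG$ is a category of cofibrant objects. We apply the duals of \cite[Proposition~7.5.6 and \S7.5]{Cis19}. The localisation of such a category has finite colimits, and the localisation functor preserves the initial object and pushouts along cofibrations. Moreover, a functor that inverts $W$ and preserves those colimits induces a right exact functor on the localisation. In particular, $\Phi$ is right exact.

The localisation is pointed. The functorial sequence $A\to C(\mathrm{id}_A)\to A[1]$ shows that its suspension is induced by the shift, and is therefore an equivalence. So $\GG[W^{-1}]$ is stable \cite[Corollary~1.4.2.27]{Lur17}, and $\Phi$ is exact. If $\Phi(A)=0$, then $0\to A$ lies in $W$. Applying this to cofibres shows that $\Phi$ is conservative.
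\end{proof}

\subsection{Equivalences}

\begin{theorem}\label{thm:main}
Let $Y_\bullet$ be a simplicial Stein space, let $*\in\{b,-\}$, and let $\GG$ be any of the four categories of Definition~\ref{def:categories}. Then $\Phi$ is an equivalence of $(\infty,1)$-categories
\[
  \GG[W^{-1}]\xrightarrow{\ \sim\ }\DD^*_\ft(Y_\bullet).
\]
\end{theorem}

\begin{proof}
The essential image is as stated by Corollary~\ref{cor:existence}. An exact functor of stable $(\infty,1)$-categories is fully faithful as soon as it is so on homotopy categories, so we work with these.

\emph{Fullness.} Let $E,E'\in\GG$, and let $u\colon E\to E'$ be a morphism in the derived category. Choose $R\simeq E$ as in Theorem~\ref{thm:framing}(i). By Lemma~\ref{lem:hom}, there are a quasi-isomorphism $g\colon R\to E$ and a chain map $g'\colon R\to E'$ with $u=g'g^{-1}$. If $*=b$, choose $n$ such that $E$ and $E'$ vanish in degrees below $n$. Both maps then factor through $\tau_{\geq n}R$, which we take in place of $R$. In either case $R$ is framed, and Theorem~\ref{thm:extension} makes it an object of $\GG$.

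It remains to show that any chain map $f\colon R\to M$, with $M\in\GG$, lies in the image of $\Phi$. Form the complex $\Cyl(f)$ as in \eqref{eq:cyl}. The sequence
\[
  0\to R\oplus M\to\Cyl(f)\to R[1]\to0
\]
satisfies the hypotheses of Theorem~\ref{thm:extension}. So $\Cyl(f)$ can be made an object of $\GG$ in such a way that both inclusions
\[
  R\xrightarrow{\ i\ }\Cyl(f)\xleftarrow{\ j\ }M
\]
are morphisms of $\GG$. The map $j$ is a quasi-isomorphism, and $i$ is homotopic to $jf$. Hence $f=\Phi(j^{-1}i)$. Apply this to $g$ and $g'$. The lift of $g$ is invertible because $\Phi$ is conservative, so $u$ lies in the image of $\Phi$.

\emph{Faithfulness.} Suppose that $\Phi(f)=0$, and complete $f$ to a triangle $A\xrightarrow{f}B\xrightarrow{c}C$. Then $\Phi(c)$ has a retraction, which by fullness is $\Phi(r)$ for some $r$. As $\Phi$ is conservative, $rc$ is invertible. Since $rcf=0$, we get $f=0$.
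\end{proof}

\begin{corollary}\label{cor:cover}
Let $X$ be a finite-dimensional complex space, and $\cover$ any cover by Stein open sets. Let $\GG^*$ be any of the four categories for $Y_\bullet=X^\cover_\bullet$. Then $\GG^*[W^{-1}]\to\DD(X)$ is fully faithful. Its image consists of the objects of $\DD^-_\coh(X)$, of finite amplitude if $*=b$, each of whose Betti numbers is bounded on each connected component of each member of $\cover$.

Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item every connected component of every member of $\cover$ is relatively compact in $X$;
\item the image of $\GG^-[W^{-1}]$ is $\DD^-_\coh(X)$.
\end{enumerate}
If $X$ is a manifold, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item the image of $\GG^b[W^{-1}]$ is $\DD^b_\coh(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertions follow from Theorem~\ref{thm:main} and descent. Betti numbers are locally bounded, so (i) implies (ii), and also (iii) on a manifold. If some component is not relatively compact, it contains a sequence of distinct points $x_m$ with no accumulation point in $X$. The coherent sheaf $\bigoplus_m\CC_{x_m}^{\oplus m}$ has $\beta_0=m$ at $x_m$, so it is not in the image.
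\end{proof}

\begin{remark}\label{rem:recover}
Full faithfulness shows that the intrinsic localisation agrees with the full subcategory used in \eqref{eq:hosgood}. The covers satisfying (i) are cofinal, so the diagram in \eqref{eq:hosgood} is eventually constant with value $\DD^b_\coh(X)$, and we recover that equivalence.

In \cite{Hos20a}, the elementary complements must be built from terms of the complexes at the vertices. Our resolutions have complements that are sums of complexes $D_j(\OO)$ with trivial connection. Adding one constant summand $D_j(\OO)$, in two unused degrees, makes $\OO$ such a term. So the resolutions can be chosen to meet this narrower requirement as well.
\end{remark}

\begin{example}
Let a Stein Lie group $G$, for instance a discrete or linear algebraic group, act on a finite-dimensional complex space $X$. Let $Y_0$ be the disjoint union of the members of a Stein cover, which need not be invariant. Let $Y_q\subseteq Y_0^{q+1}\times G^q$ be the closed subspace defined by $g_iu_{i-1}=u_i$ in $X$. Then $Y_\bullet$ is a simplicial Stein space presenting the stack $[X/G]$. Thus Theorem~\ref{thm:main} applies to equivariant complexes.
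\end{example}

\subsection{Admissibility versus being generated in degree zero}

\begin{example}\label{ex:not-admissible}
Cover $X=\CC^2$, with coordinates $(z,w)$, by three copies of itself, labelled $0,1,2$. Define a bundle $M$ on the nerve to be $\OO u\oplus\OO v$ over the tuples containing $2$, and $\OO u$ over the others, with the inclusions as structure maps. Put $E=D_0(M)$. Where a non-zero complement is needed, use $v'=v+ze^wu$ for faces all of whose entries are $1$, and $v$ otherwise. This makes $E$ Green.

At the vertices labelled $0$ and $2$, take the trivial connection in the frame $(u,v)$. At those labelled $1$, take the trivial connection in the frame $(e^wu,v')$. In the frame $(u,v)$, the latter has connection matrix
\[
  \omega=\begin{pmatrix}-dw&-e^w\,dz\\0&0\end{pmatrix}.
\]
We obtain a connection generated in degree zero, in which all the vertices and elementary summands carry trivial connections. Along an edge labelled $01$, the component of the curvature along $X$ is $-t_0t_1\,\omega\wedge\omega$. This vanishes on $M_{01}=\OO u$, but not on $M_{012}$. So the connection is not admissible.
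\end{example}

For strict admissibility, the difficulty cannot be avoided by choosing another resolution. From now on, let
\[
  U_i=\{(z_0,z_1,z_2)\in\CC^3:|z_i|<1\},\qquad X=U_0\cup U_1\cup U_2 .
\]
For $\sigma\subseteq\{0,1,2\}$, let $U_\sigma$ be the intersection and $A_\sigma=\OO(U_\sigma)$. Let $B\subseteq A_{012}$ be the subalgebra generated by $A_{01}$, $A_{02}$, and $A_{12}$. The following is an entropy count in the manner of Kolmogorov and Tikhomirov \cite{KT61}.

\begin{lemma}\label{lem:entropy}
$B\neq A_{012}$.
\end{lemma}

\begin{proof}
Let $u=\sum_{m\in\mathbb{N}^3}a_mz^m\in A_{012}$, with the $a_m$ independent and uniformly distributed in the unit disc. Use the supremum norm on the polydisc of radius $1/2$. If $u$ lies in a given ball of radius $2^{-4N}$, then Cauchy's estimates confine each $a_m$ with $m\in[0,N)^3$ to a given disc of radius $2^{-N}$. This has probability at most $2^{-2N^4}$.

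For $\rho\geq2$, consider the functions in $A_{01}$ bounded by $C$ on the polydisc of polyradius $(2/3,2/3,\rho)$. The $m$-th Taylor term of such a function has norm at most $C(3/4)^{m_0+m_1}(2\rho)^{-m_2}$. For large $N$, it is approximated to within $2^{-5N}$ by keeping $O(N^3/\log\rho)$ terms and specifying each with $O(N)$ binary digits, with absolute implied constants. So there is an absolute constant $c$ such that these functions are covered by $2^{cN^4/\log\rho}$ balls of radius $2^{-5N}$, once $N$ is large in terms of $C$ and $\rho$. The same holds for $A_{02}$ and $A_{12}$, with the variables permuted.

Every element of $B$ is a sum of $r$ products $f_{01}f_{02}f_{12}$ with $f_{ij}\in A_{ij}$, for some $r$. Given $r$, fix $\rho$ with $3rc\leq\log\rho$. For each integer $C$, the sums whose factors satisfy the bounds above are covered, for large $N$, by $2^{N^4}$ balls of radius $2^{-4N}$. Letting $N\to\infty$, we see that they form a set of probability zero. The countable union of these sets over $r$ and $C$ is $B$.
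\end{proof}

\begin{theorem}\label{thm:nogo}
There is an object $\FF\in\DD^b_\coh(X)$ with bounded Betti numbers such that no Green complex on the nerve of $\{U_0,U_1,U_2\}$ representing $\FF$ has a connection that is both generated in degree zero and strictly admissible.
\end{theorem}

\begin{proof}
Choose $u\in A_{012}\setminus B$. Let $\xi$ be its class in
\[
  H^2(X,\OO)=A_{012}/(A_{01}+A_{02}+A_{12}),
\]
and let $\FF$ be the cone of $\xi\colon\OO[-2]\to\OO$. Its cohomology sheaves are $\OO$ in degrees $0$ and $1$, and its non-zero Betti numbers are $\beta_0=\beta_1=1$.

Suppose that $E$ represents $\FF$ and has such a connection. Write $E_\sigma$ for the complex over the increasing tuple $\sigma$, and $\nabla_i$ for the connections at the vertices. Regard $M_\sigma=\Gamma(U_\sigma,E_\sigma)$ as a subcomplex of $M_{012}$.

We use the fact that, for any holomorphic connection on a convex open set, a horizontal section on a non-empty connected open subset extends to a holomorphic section on the whole set. Indeed, parallel transport along the segments from one point of the subset gives a holomorphic section, which agrees with the given one by the identity theorem.

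\emph{Step 1.} For $i\in\sigma$, let $L_{\sigma,i}$ be the natural parallel complement of $E_i$ in $E_\sigma$. It is flat, being isomorphic to $E_\sigma/E_i$. As $U_\sigma$ is convex, $L_{\sigma,i}=\OO\otimes V_{\sigma,i}$, where $V_{\sigma,i}$ is the contractible complex of its $\nabla_i$-horizontal sections. Naturality gives $V_{ij,i}\subseteq V_{012,i}$. Define a subcomplex of $M_{012}$ by
\[
  N_i=(B\otimes_{A_i}M_i)\oplus(B\otimes_\CC V_{012,i}).
\]

\emph{Step 2.} For $j\neq i$, let $H_{ij}$ be the space of sections of $E_{012}$ that are horizontal for both $\nabla_i$ and $\nabla_j$. We claim that
\begin{equation}\label{eq:lattice}
  N_i=B\cdot M_{ij}+B\cdot H_{ij}.
\end{equation}
We have $M_{ij}=A_{ij}M_i\oplus(A_{ij}\otimes V_{ij,i})\subseteq N_i$. An element of $H_{ij}$ has $\nabla_i$-horizontal components in $E_i$ and $L_{012,i}$. The first extends to $U_i$, and the second lies in $V_{012,i}$. This proves one inclusion.

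For the other, $M_i\subseteq M_{ij}$, so it remains to treat $v\in V_{012,i}$. Over the edge $ij$, the subcomplex $E_{ij}\subseteq E_{012}$ has a flat complement, which is trivialised by its horizontal sections on $U_{012}\times\Delta^1$. A section horizontal for $d_t+t_i\nabla_i+t_j\nabla_j$ is independent of $t$ and lies in $H_{ij}$. Hence every $\nabla_i$-horizontal section of $E_{012}/E_{ij}$ lifts to $H_{ij}$. Choose $v'\in H_{ij}$ with the same image as $v$. Then $v-v'$ is a $\nabla_i$-horizontal section of $E_{ij}$ over $U_{012}$, so it extends to an element of $M_{ij}$. This proves \eqref{eq:lattice}.

The right-hand side of \eqref{eq:lattice} is symmetric in $i$ and $j$. So $N_0=N_1=N_2$, and this complex $N$ contains all the $M_{ij}$.

\emph{Step 3.} Let $e$ be the generator of $\mathcal{H}^0\FF$. The complex $M_0$ is a bounded-above complex of projective $A_0$-modules with free cohomology, so it is homotopy equivalent to its cohomology. Therefore $H^0(N)=Be\subseteq A_{012}e=H^0(M_{012})$.

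Represent the generator of $\mathcal{H}^1\FF$ by cycles $y_i\in M_i^1$. For $i<j$, write $y_j-y_i=dx_{ij}$ with $x_{ij}\in M_{ij}^0$. Then $x_{12}-x_{02}+x_{01}$ is a cycle of $N$, so its class is $u'e$ with $u'\in B$. Up to sign, $u'$ represents the image of the generator under the differential $H^0(X,\mathcal{H}^1\FF)\to H^2(X,\mathcal{H}^0\FF)$ of the hypercohomology spectral sequence. That image is $\pm\xi$. Thus $u\in\pm u'+A_{01}+A_{02}+A_{12}\subseteq B$, a contradiction.
\end{proof}

By Corollary~\ref{cor:existence}, this $\FF$ does have a Green representative on the given cover with a connection of each kind separately.

\end{document}
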